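\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
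\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Double affine Hecke algebras of type $E$]{Generalized double affine Hecke algebras of type $E$ \\ from the universal $R$-matrix of $U_q(\gl_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spherical generalized double affine Hecke algebras of types $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$ and of arbitrary rank $n$ are shown to be isomorphic, for generic parameters, to quotients of the centralizer of $U_q(\gl_N)$ in its tensor square, with $N=3n$, $4n$, $6n$. These quotients are quantized character varieties of the three-punctured sphere. The isomorphism is explicit on generators, which are built by conjugation with the universal $R$-matrix. It is obtained by bounding the size of both algebras and by finding a faithful family of representations that they share.
\end{abstract}

\maketitle

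\section{Introduction}

This paper is concerned with the following question: can the generalized double affine Hecke algebras (DAHAs) of type $E$ be obtained from a quantum group by Hamiltonian reduction? We prove that their spherical subalgebras can, in every rank and for generic parameters. The quantum group is $U_q(\gl_N)$, and the isomorphism is written with its universal $R$-matrix.

The model for such a statement is the Askey--Wilson algebra. It appears in the centralizer of $U_q(\mathfrak{sl}_2)$ in its third tensor power \cite{CGVZ}, and also as the spherical DAHA of type $C^\vee C_1$ \cite{Ko}, which is attached to the affine diagram $\widetilde D_4$. Etingof, Oblomkov and Rains \cite{EOR} attached similar algebras to $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$. Etingof, Gan and Oblomkov \cite{EGO} extended them to rank $n$ and conjectured that, at the classical level, their spherical subalgebras are the coordinate rings of character varieties of a punctured sphere. Chalykh and Ryan \cite{CR} proved this for $\widetilde D_4$.

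On the quantum level, the rational degenerations of these algebras are known to be Hamiltonian reductions \cite{EGGO,Lo}. Jordan \cite{Jo} obtained the multiplicative counterpart when $q$ is a formal parameter, and expressed the expectation that isomorphisms of this kind persist for generic numerical parameters. Wen confirmed this for the DAHA of $GL_n$ and for its cyclotomic versions \cite{W1,W2}. The arguments of \cite{CR,W1,W2} go through a representation by difference operators. As pointed out in \cite{CR}, no such representation is available in type $E$. To our knowledge the non-formal problem was open there, even for $n=1$.

In the work of Cramp\'e, Gaboriaud, Vinet and Zaimi \cite{CGVZ}, the missing elements of a centralizer are produced by a coaction, namely conjugation by the $R$-matrix. Applied to a whole $L$-matrix, this coaction gives one centralizing element for each loop on the three-punctured sphere. The same loop defines an element of the DAHA, and we show that matching the two is an isomorphism. Section \ref{sec:R} recalls what is needed about $U_q(\gl_N)$. Sections \ref{sec:A} and \ref{sec:H} define the two algebras and bound their size. Section \ref{sec:rep} constructs representations common to both, which take the place of the difference operators. The main result is Theorem \ref{thm:main} in Section \ref{sec:iso}, and some open questions close the paper.

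\section{$U_q(\gl_N)$ and its universal $R$-matrix}\label{sec:R}

This section fixes the notation and states the known results on which we rely.

Let $U=U_q(\gl_N)$, let $V$ be its vector representation, and let $V_\lambda$ be the simple module with dominant integral highest weight $\lambda$. The universal $R$-matrix satisfies $\cR\Delta=\Delta^{op}\cR$. The braiding $\check R$ of $V\otimes V$ satisfies $\check R-\check R^{-1}=q-q^{-1}$. Giving the label $0$ to $V$, we set
\[
L=\cR_{10}\cR_{01}\in \operatorname{End}(V)\otimes U ,
\]
and we denote by $\mathfrak L\subset U$ the subalgebra generated by the entries of $L^{\pm1}$. On the summand $V_{\lambda+e_i}$ of $V\otimes V_\lambda$, the matrix $L$ acts by $z_i=q^{2(\lambda_i-i+1)}$, and its classical analogue $\Omega=\sum E_{ab}\otimes E_{ba}$ acts by $\lambda_i-i+1$. The quantum trace $\tr_q(L^j)$, $j\in\mathbb Z$, acts on $V_\lambda$ by
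\begin{equation}\label{eq:cas}
\sum_i z_i^{\,j}\prod_{k\ne i}\frac{qz_i-q^{-1}z_k}{z_i-z_k}\ .
\end{equation}
This is a Laurent polynomial in $q$ and the $z_i$, equal to $\sum_i z_i^{\,j}$ at $q=1$.

In our conventions the coaction of \cite{CGVZ} reads $\tau(x)=\cR_{21}(1\otimes x)\cR_{21}^{-1}$. We put
\begin{equation}\label{eq:ab}
a=L_{01}\ ,\qquad b=(\id\otimes\tau)(L)=\cR_{01}^{-1}L_{02}\cR_{01}\ ,
\end{equation}
so that $ab=(\id\otimes\Delta)(L)$. Unlike $L_{02}$, both $a$ and $b$ commute with the diagonal action of $U$. The quantum trace of any word in them therefore lies in the centralizer of $U$ in $U^{\otimes 2}$.

Let $\Sigma$ be the sphere with punctures $p_1,p_2,p_3$, and let $\pi=\langle a,b,c\mid abc=1\rangle$ be its fundamental group, based near $p_3$. The matrices \eqref{eq:ab} represent the braids in which $V$ travels around the first and the second tensor factor, so each $w\in\pi$ defines a matrix, also written $w$. Let $\fA\subset U^{\otimes2}$ be generated by the entries of $a^{\pm1}$ and $b^{\pm1}$. It is the braided tensor square of $\mathfrak L$, and $\fA^U$ denotes the centralizer of $U$ in it. We shall use two facts.

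\smallskip
\noindent(A) \emph{Oriented framed links in $\Sigma\times[0,1]$ coloured by $V$ define elements of $\fA^U$, and these span $\fA^U$} (see \cite{AGS,GJS}; the colour $V$ suffices by quantum Schur--Weyl duality). Stacking gives the product, and the closure of $w$ gives $\tr_q(w)$. A change of framing multiplies a link by a power of $q$, and a crossing change modifies it by $\pm(q-q^{-1})$ times the oriented smoothing.

\smallskip
\noindent(B) \emph{Let $q=e^{\pi i\hbar}$ with $\hbar$ generic. The action of $\pi$ on $\Hom_U(V_\mu,V\otimes V_{\lambda}\otimes V_{\lambda'})$ is isomorphic to the monodromy of the Fuchsian system
\begin{equation}\label{eq:fuchs}
d-\sum_{k=1}^3x_k\,d\log(z-p_k)\ ,\qquad x_1+x_2+x_3=0\ ,
\end{equation}
on the classical multiplicity space, with $x_1=\hbar\Omega_{01}$ and $x_2=\hbar\Omega_{02}$.} This is the Drinfeld--Kohno theorem \cite{Dr,EFK}, restricted to the braids in which only $V$ moves.

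\section{Centralizer of $U_q(\gl_N)$ in $U_q(\gl_N)^{\otimes 2}$}\label{sec:A}

We now define the quotient of the centralizer that we want to identify, and we bound its size.

Let $(\ell_1,\ell_2,\ell_3)$ be $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, for $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$ respectively. Fix $n\geq1$, and put $\ell=\ell_3$ and $N=n\ell$. The parameters are $\theta=(\theta_{kj},\varepsilon)$, with $1\le k\le3$ and $1\le j\le\ell_k$. We write
\[
u_{kj}=e^{2\pi i\theta_{kj}},\quad t=e^{\pi i\varepsilon},\quad \kappa(\theta)=\sum_{k,j}\frac{\ell}{\ell_k}\theta_{kj},\quad q=e^{-\pi i\kappa(\theta)}\ .
\]
The ground field is the field $\KK$ of rational functions in $t$ and the $u_{kj}^{1/2}$.

We call $\theta$ an \emph{orbifold point} if $\varepsilon=\kappa(\theta)=0$, if $u_{31}=1$, and if for each $k$ the $u_{kj}$ are the distinct $\ell_k$-th roots of unity. Such points exist, since these roots satisfy $\prod u_{kj}^{\ell/\ell_k}=1$. Let $\OO\subset\KK$ be the local ring at one of them, and let $\fm$ be its maximal ideal.

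An \emph{integral point} is a triple of dominant weights $\lambda^{(1)},\lambda^{(2)},\nu$ of the following shape. The weight $\lambda^{(k)}$ is constant on $\ell_k$ consecutive blocks of length $N/\ell_k$, with value $\lambda_{kj}$ on the $j$-th block from the end, and
\[
\nu=(\nu_1+nm,\ \nu_1^{\,n-1},\ \nu_2^{\,n},\dots,\nu_\ell^{\,n})\ ,\qquad |\nu|=|\lambda^{(1)}|+|\lambda^{(2)}|\ .
\]
Here exponents denote repetitions. We attach to such a triple the parameters $\theta=\hbar\vartheta$, where
\begin{equation}\label{eq:dict}
\begin{gathered}
\vartheta_{kj}=\lambda_{kj}-N+jN/\ell_k\quad(k=1,2),\\
\vartheta_{3j}=jn-\nu_j-\delta_{j1}(m+1),\qquad \varepsilon=-\hbar(m+1)\ .
\end{gathered}
\end{equation}
From $\sum_k1/\ell_k=1$ one finds $\kappa(\vartheta)=-1$, so that $q=e^{\pi i\hbar}$. The points $\vartheta$ are Zariski dense in the hyperplane $\kappa=-1$. The words ``almost all'' will mean ``outside finitely many hyperplanes''. Every element of $\KK$ specializes to a rational function of $q$ at almost all integral points.

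Write $V_k=V_{\lambda^{(k)}}$. Let $I_1,I_2,I_3\subset\mathfrak L$ consist of the elements that annihilate $V_1$, $V_2$, $V_\nu$ respectively at almost all integral points. Equivalently, these ideals are the annihilators of generic generalized Verma modules, and the $\mathfrak L/I_k$ are the quantized conjugacy classes of \cite{Mu}. The algebra to be studied is
\begin{equation}\label{eq:A}
\cA_n=\Big(\fA\big/\big(\fA(I_1\otimes1)+\fA\,\tau(I_2)+\fA\,\Delta(I_3)\big)\Big)^U .
\end{equation}
This quantum Hamiltonian reduction is the quantized $GL_N$ character variety of $\Sigma$ with fixed conjugacy classes \cite{BBJ}. By complete reducibility it is a quotient of $\fA^U$.

Set $\nu'=\nu+e_1$ and
\[
W=\Hom_U(V_\nu,V_1\otimes V_2)\ ,\qquad W'=\Hom_U(V_{\nu'},V\otimes V_1\otimes V_2)\ .
\]
Each relation of $\cA_n$ holds on $W$ at almost all integral points. The inclusion $V_{\nu'}\subset V\otimes V_\nu$ identifies $W$ with the eigenspace of $c=(ab)^{-1}$ in $W'$ for the eigenvalue $u_{31}t^{2(n-1)}$. Let $P$ be the corresponding spectral projection. Choose a polynomial $p$ over $\KK$ such that $p(L)$ projects $V\otimes V_\nu$ onto $V_{\nu'}$. The element $\tr_q(p(ab))$ is then a nonzero scalar in $\cA_n$, and we define
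\begin{equation}\label{eq:wA}
\langle w\rangle_{\cA}=\frac{\tr_q\big(p(ab)\,w\big)}{\tr_q\big(p(ab)\big)}\in\cA_n\ ,\qquad w\in\pi\ .
\end{equation}

\begin{lem}\label{lem:PwP}
At almost all integral points, $\langle w\rangle_{\cA}$ acts on $W$ as $PwP$.
\end{lem}
\proof
Take $\varphi\in W$ and $\psi\in\Hom_U(V_1\otimes V_2,V_\nu)$. The operator $(1\otimes\psi)w(1\otimes\varphi)$ acts on $V_{\nu'}\subset V\otimes V_\nu$ by a scalar $s$, which is the corresponding matrix element of $PwP$. Since $(1\otimes\psi)p(ab)=p(L)(1\otimes\psi)$, we get $\psi\,\tr_q(p(ab)w)\,\varphi=s\,\tr_q(p(L))$.
\endproof

To measure size we use a flat metric. Let $\Lambda\subset\CC$ be a lattice stable under the group $\mu_\ell$ of $\ell$-th roots of unity, and let $\Gamma=\Lambda\rtimes\mu_\ell$. The quotient $\CC/\Gamma$ is a sphere with three cone points, of orders $\ell_1,\ell_2,\ell_3$. We identify them with $p_1,p_2,p_3$, the point $p_3$ being the image of $\Lambda$. Every loop in $\Sigma$ has a holonomy in $\Gamma$, and turning around a cone point costs arbitrarily little length.

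For each class $v\in(\Lambda\setminus0)/\mu_\ell$, choose $w_v\in\pi$ which follows the segment $[0,v]$ closely and whose holonomy is the translation by $v$. Let $\fB$ be the free $\KK$-algebra on symbols $\langle w\rangle$, $w\in\pi$. For a multiset $\alpha=\{v_1,\dots,v_k\}$ with $0\le k\le n$, taken in some fixed order, put
\begin{equation}\label{eq:mon}
\mathsf m_\alpha=\langle w_{v_1}\rangle\cdots\langle w_{v_k}\rangle\in\fB\ ,\qquad |\alpha|=|v_1|+\dots+|v_k|\ .
\end{equation}
Let $d(R)$ be the number of such $\alpha$ with $|\alpha|<R$.

Let $F_R\subset\cA_n$ be the $\OO$-span of the links that have a diagram of total length less than $R$. The spaces $\KK F_R$ exhaust $\cA_n$, by (A), and $\KK F_R$ contains the images of the $\mathsf m_\alpha$ with $|\alpha|<R$.

\begin{prop}\label{prop:A}
One has $\dim_\KK\KK F_R\le d(R)$.
\end{prop}
\proof
Near $p_1$, $p_2$, $p_3$ we may use any relation among tangles that holds when the vertical line over the puncture is coloured by $V_1$, $V_2$, $V_\nu^*$ respectively. Indeed, such a combination of tangles can be shrunk towards the puncture and slid below the rest of the link. Its matrix entries then lie in $I_1\otimes1$, $\tau(I_2)$ or $\Delta(I_3)$. For $p_3$, note that a tangle surrounding $V_\nu^*$ on the sphere surrounds $V_\nu$ when seen from the other side.

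We need four kinds of local relations.
\begin{itemize}
\item[(i)] A closed loop $\tr_q(L^j)$ around a puncture is a scalar in $\OO$, by \eqref{eq:cas}.
\item[(ii)] The loops $a$, $b$, $c$ satisfy their minimal polynomials, whose roots are units of $\OO$. Modulo $\fm$ these polynomials are $x^{\ell_1}-1$, $x^{\ell_2}-1$ and $(x-1)(x^\ell-1)$. For $n=1$ the factor $x-1$ is absent, and Step 2 below is not needed.
\item[(iii)] Let $c_i$ be the double braiding of the $i$-th copy of $V$ with $V_\nu^*$ and the earlier copies. Let $g$ be the minimal polynomial of $c$ with the factor for the last row removed. Then $g(c_2)g(c_1)$ selects the summand of $V^{\otimes2}\otimes V_\nu^*$ in which both boxes are added to the last row. Hence $(\check R-q)g(c_2)g(c_1)=0$.
\item[(iv)] Let $f$ be the minimal polynomial with the factor for one block of $n$ rows removed. Then $f(c_{n+1})\cdots f(c_1)$ selects summands in which $n+1$ boxes are added to these $n$ rows. Hence it is killed by the $q$-antisymmetrizer.
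\end{itemize}

\emph{Step 1: $F_R$ is finitely generated over $\OO$.} Cut $\Sigma$ along three circles and three arcs into three punctured discs and two discs. Averaging over parallel copies of the cuts shows that a diagram of length less than $R$ meets one copy in at most $CR$ points, where $C$ is a constant. It thus suffices to see that the tangles with given ends in each piece span a finitely generated module.

We use the method of descending diagrams \cite{Pr}. By the skein relation and induction on the number of crossings, we may assume that the components lie at separate heights and descend monotonically, a closed component starting from its outermost point. A closed component is then a scalar, by (i). An arc is determined, up to framing, by its ends and its winding number, and (ii) bounds the winding number. Since $\OO$ is Noetherian, the claim follows.

We now work in $F_R/\fm F_R$. Smoothing a crossing does not increase length. So a link depends only on its projection, and is unchanged by homotopies in $\Sigma$ through multicurves of length less than $R$. Write $\tr\gamma$ for a component, and put $\eta=c^\ell-1$. The relations (i)--(iv) give
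\begin{gather}
a^{\ell_1}=b^{\ell_2}=1,\quad c\eta=\eta,\quad \tr\eta=0,\quad \tr(\eta\gamma\eta\gamma')=\tr(\eta\gamma)\tr(\eta\gamma')\ ,\label{eq:cl1}\\
\sum_{\sigma\in\fS_{n+1}}\operatorname{sgn}(\sigma)\prod_{\text{cycles }(i_1\dots i_s)\text{ of }\sigma}\tr\big(f(c)\gamma_{i_1}\cdots f(c)\gamma_{i_s}\big)=0\ ,\label{eq:cl2}
\end{gather}
for loops based at $p_3$. They remain valid in the presence of other components, provided that the total length is less than $R$.

Lift a curve to $\CC$. By \eqref{eq:cl1}, moving it across a lift of $p_1$ or $p_2$ changes nothing. Moving it across a point of $\Lambda$ adds a term with $\eta$ inserted at that point, whose sign depends only on the direction of the crossing. All homotopies below are slightly perturbed so that these events occur one at a time. This is possible because the bound on the length is strict.

\emph{Step 2: a multicurve with a component $\tr(\eta\gamma)$ vanishes.} Choose $\rho>0$ such that loops at $p_3$ shorter than $\rho$ are powers of $c$. We treat the loops $\gamma$ shorter than $j\rho$ by induction on $j$. The case $j=1$ follows from \eqref{eq:cl1}.

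In general the lift of $\gamma$ runs from $0$ to some $v\in\Lambda$. The linear homotopy to the segment $[0,v]$ does not increase length. Each crossing of $\Lambda$ contributes a term $\pm\tr(\eta\gamma_1)\tr(\eta\gamma_2)$, in which one of the two loops is shorter than $(j-1)\rho$, and this term vanishes. Hence $\tr(\eta\gamma)$ equals a value $[v]$ that depends only on $v$, and $[0]=0$.

For $v\ne0$, take a line in the direction $v$ that avoids the lifts of the cone points. It projects to a closed curve of length $|v|$. Translate it gradually by a lattice vector $v'$ not parallel to $v$. The curve returns to itself after crossing $\Lambda$ exactly $|\det(v,v')|$ times, always in the same direction, the determinant being taken in a basis of $\Lambda$. Therefore $|\det(v,v')|\,[v]=0$, and $[v]=0$.

\emph{Step 3.} Curves may now be moved across all cone points. By a linear homotopy, a closed curve whose holonomy has a fixed point shrinks to a small loop, which is a scalar. Any other closed curve straightens to a geodesic $\tr w_v$. So $F_R/\fm F_R$ is spanned by the products $\prod_i\tr w_{v_i}$ with $\sum|v_i|<R$.

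Modulo $\eta$, the element $f(c)$ is a nonzero multiple of a primitive idempotent of $\CC[\mu_\ell]$. Hence $\tr(f(c)w_v)$ is a nonzero multiple of $\tr w_v$ plus a scalar. Relation \eqref{eq:cl2} with $\gamma_i=w_{v_i}$ then expresses any product of $n+1$ geodesics through products of at most $n$, without increasing the length. Thus $d(R)$ elements span $F_R/\fm F_R$, and Nakayama's lemma concludes the proof.
\endproof

\section{The generalized double affine Hecke algebra $H_n$}\label{sec:H}

The purpose of this section is to recall the algebra of \cite{EOR,EGO} and to prove the same bound for its spherical subalgebra.

The algebra $H_n$ is the quotient of the group algebra over $\KK$ of the braid group of $n$ points on $\Sigma$ by the relations
\[
(T-t)(T+t^{-1})=0\ ,\qquad \prod_{j=1}^{\ell_k}(U_k-u_{kj})=0\quad(k=1,2,3)\ .
\]
Here $T$ is any positive half twist of two points. In the braid $U_k$, one point goes positively around $p_k$ along a small circle that encloses no other point. The usual deformation parameter $\prod u_{kj}^{-\ell/\ell_k}$ of \cite{EOR} equals $q^2$.

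We place the base points in a small disc around $p_3$. The braids that stay in this disc span a quotient $H^0_n$ of the Ariki--Koike algebra \cite{AK}, which is free of finite rank over $\OO$. Let $e$ be the idempotent of its character $T\mapsto t$, $U_3\mapsto u_{31}$. It has coefficients in $\OO$, because modulo $\fm$ the Ariki--Koike algebra is the group algebra of $\mu_\ell\wr\fS_n$. The spherical subalgebra is $eH_ne$.

The group $\pi$ maps to $H_n$ by moving the first point while the other $n-1$ stay in a smaller disc around $p_3$. We set
\begin{equation}\label{eq:wH}
\langle w\rangle_H=e\,w\,e\ .
\end{equation}
Let $G_R\subset H_n$ be the $\OO$-span of the braids that can be drawn with total length less than $R$, the base points being allowed to approach $p_3$. It is stable under multiplication by $e$ on both sides. The spaces $\KK\, eG_Re$ exhaust $eH_ne$, and $\KK\,eG_Re$ contains the images of the $\mathsf m_\alpha$ with $|\alpha|<R$.

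\begin{prop}\label{prop:H}
One has $\dim_\KK\KK\,eG_Re\le d(R)$.
\end{prop}
\proof
We first show that $G_R$ is finitely generated. Draw a braid with its $n$ paths in general position, the initial and final configurations being disjoint and close to $p_3$. Deform the time parametrizations until the points move one after the other. Each collision met on the way occurs at a double point of the paths. By the relation for $T$, it contributes a multiple of a braid with one double point fewer and no greater length. By induction, $G_R$ is spanned by braids in which the points move one at a time.

Cover the sphere by finitely many discs, each containing at most one cone point, in such a way that each cone point lies in only one of them. A path of length less than $R$ splits into a bounded number of pieces, each lying in one disc. Our braids are therefore products of a bounded number of factors. Each factor belongs to a fixed finite set, or comes from the disc around $p_3$, or is a power of a fixed conjugate of $U_1$ or $U_2$. The factors of each kind span a finitely generated $\OO$-module, and the claim follows.

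In $G_R/\fm G_R$, points may pass through each other and through the cone points, as long as the length stays below $R$. Straighten the lifts of the $n$ paths to segments $[0,v_i]$. Up to elements of $\mu_\ell\wr\fS_n$ on either side, the class of the braid depends only on the multiset of the $v_i$ in $\Lambda/\mu_\ell$, and $\sum|v_i|<R$. The module $eG_Re$ is a direct summand of $G_R$, so its reduction modulo $\fm$ is spanned by $d(R)$ elements. Nakayama's lemma applies again.
\endproof

\section{Representations common to the two algebras}\label{sec:rep}

We show here that certain multiplicity spaces $W$ are also representations of $eH_ne$. Both structures will be traced back to a single Fuchsian system.

Orient the affine diagram towards its node, with the extending vertex at the end of the third leg. A representation of this quiver with injective arrows is a vector space with three flags. Consider the orbifold quotient of $\PP^1$ by the polyhedral group that corresponds to the diagram. It carries a tilting bundle giving a derived equivalence with the representations of the quiver \cite{Ki,GL}. The ranks of the summands form the minimal imaginary root $\delta$, and the summand at the extending vertex may be taken trivial.

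Push the duals of the summands forward to the coarse quotient $\PP^1$. Pull-back from the coarse quotient is fully faithful on derived categories. We thus obtain a representation $\cV$ of the quiver in vector bundles on $\PP^1$ with the following property.

\smallskip
\noindent(C) \emph{The functor $\mathcal G\mapsto H^0(\cV\otimes\mathcal G)$ preserves $\Hom$ and $\operatorname{Ext}^1$ on torsion sheaves and on the $\cO(r)$ with $r$ large.}

\smallskip
In particular the fibres of $\cV$ are indecomposable, so their arrows are injective. Hence $\cV$ is a bundle of rank $\ell$ with three flags of subbundles. The steps of the $k$-th flag have ranks $j\ell/\ell_k$, and the first step of the third flag is $\cO$.

For $r$ large, let $Y=H^0(\cV(r))$, and let $Y_0=H^0(\cO(r))$ be the first step of its third flag. The $j$-th graded piece of the $k$-th flag of $Y$ has dimension $\beta_{kj}+r\ell/\ell_k$, with $\beta_{kj}$ independent of $r$. Define the hyperplane
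\[
\cH_r=\Big\{\theta\ \Big|\ r\kappa(\theta)+\sum_{k,j}\beta_{kj}\theta_{kj}+(n-1)\varepsilon=0\Big\}\ .
\]
By (C), $Y$ has only scalar endomorphisms and no self-extensions. Its dimension vector is therefore not a multiple of $\delta$, so the form $\sum\beta_{kj}\theta_{kj}$ is not a multiple of $\kappa$, and the $\cH_r$ are distinct.

If $Z$ is a direct sum of copies of $Y$, the $GL(Z)$-orbit of its triple of flags is open. The dual of this statement is the following rigidity property (compare \cite{CB}).

\smallskip
\noindent(D) \emph{Three endomorphisms of $Z$ with sum zero, the $k$-th of which strictly lowers the $k$-th flag, are all zero.}

\smallskip
We also use the following observation. Let $\cL$ be a line bundle on a flag variety of $V$, possibly twisted by complex weights. On local sections of $V\otimes\cL$, the operator $\Omega$ differs by a scalar from half the diagonal Casimir element. It therefore preserves the tautological flag, and acts on each graded piece by the scalar $\lambda_i-i+1$ of the corresponding block. The smallest subbundle corresponds to the last block.

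\begin{lem}\label{lem:M}
There are operators $y_{ik}$ on $M=Y^{\otimes n}$, for $1\le i\le n$ and $1\le k\le 3$, which depend linearly on $\theta\in\cH_r$ and have the following properties. The operator $y_{ik}$ preserves the $k$-th flag of the $i$-th factor and acts by $\theta_{kj}$ on its graded pieces. Moreover
\begin{equation}\label{eq:sum}
y_{i1}+y_{i2}+y_{i3}+\varepsilon\sum_{j\ne i}s_{ij}=0\ ,
\end{equation}
where $s_{ij}$ is the transposition, and the connection
\begin{equation}\label{eq:KZ}
d-\sum_{i<j}\varepsilon s_{ij}\,d\log(z_i-z_j)-\sum_{i,k}y_{ik}\,d\log(z_i-p_k)
\end{equation}
is flat. Its monodromy is an $H_n$-module $M(\theta)$, holomorphic in $\theta$.
\end{lem}
\proof
Suppose first that $\varepsilon\ne0$. Let $\mathcal F$ be the space of germs of sections of a twisted line bundle on the product of the three flag varieties of $Y$, at the point given by the flags of $Y$. It is a module over $\gl(Y)^{\oplus3}$. On $Y^{\otimes n}\otimes\mathcal F$ put
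\[
y_{ik}=\varepsilon\,\Omega_{ik}+\varepsilon\,\delta_{k3}\dim Y\ ,
\]
and choose the twist so that the scalars on the graded pieces are the $\theta_{kj}$.

The identity matrix acts by zero in the diagonal action exactly when one affine equation on $\theta/\varepsilon$ holds. Assume that it does. The orbit is open and its stabilizer consists of scalars, so evaluation at the base point identifies the $\gl(Y)$-invariants with $Y^{\otimes n}$. Invariance gives \eqref{eq:sum}. Taking the trace of \eqref{eq:sum} shows that the affine equation is the one defining $\cH_r$. The connection \eqref{eq:KZ} is the Knizhnik--Zamolodchikov connection, so it is flat, and by \eqref{eq:sum} it is regular at infinity.

By (D), the $y_{ik}$ are determined by \eqref{eq:sum} and the conditions on the flags. They are therefore linear in $\theta$, and they extend to all of $\cH_r$ with the same properties. For generic $\theta$ the local monodromies are conjugate to the exponentials of the residues, which gives the relations of $H_n$. These relations hold for all $\theta$ by continuity.
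\endproof

Put $\cM=Y\otimes\Sym^{n-1}Y_0\subset M$, where $\Sym$ denotes symmetric tensors, and give it the flags of its first factor. For generic $\theta$ it is the subspace on which $s_{ij}=1$ and $y_{i3}=\theta_{31}$ for all $i,j\ge2$. By flatness these operators commute with $y_{11}$ and $y_{12}$. Hence $\cM$ is stable under
\[
x_1=y_{11}\ ,\qquad x_2=y_{12}\ ,\qquad x_3=y_{13}+\varepsilon\sum_{j\geq2}s_{1j}\ .
\]
Each $s_{1j}$ maps $\cM$ into $Y_0\otimes Y^{\otimes(n-1)}$, so this triple has the following property.

\smallskip
\noindent(E) \emph{The $x_k$ have sum zero, and $x_k$ preserves the $k$-th flag of $\cM$. It acts by $\theta_{kj}$ on the $j$-th graded piece, except that $x_3$ acts on $Y_0\otimes\Sym^{n-1}Y_0$ by $\theta_{31}-\varepsilon+n\varepsilon\Pi$, where $\Pi$ is the symmetrizer onto $\Sym^nY_0$.}

\smallskip
By (D), at most one triple satisfies (E) for a given $\theta$. Taking traces shows that (E) forces $\theta\in\cH_r$.

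Let $\rho_\theta$ be the monodromy of \eqref{eq:fuchs} for this triple. For generic $\theta$, let $P$ be the spectral projection of $\rho_\theta(c)$ for the eigenvalue $u_{31}t^{2(n-1)}$. Its rank is $\dim\Sym^nY_0$.

\begin{lem}\label{lem:Hside}
For generic $\theta\in\cH_r$, there is an isomorphism $eM(\theta)\cong P\cM$ under which $\langle w\rangle_H$ acts as $P\rho_\theta(w)P$.
\end{lem}
\proof
Let $z_2,\dots,z_n$ tend to $p_3$. For generic $\theta$ there is no resonance, and near this boundary divisor \eqref{eq:KZ} is isomorphic to the sum of its two limits. This is the usual factorization of the Knizhnik--Zamolodchikov equations \cite{Dr,EFK}, applied to this connection in \cite{EGO}. The first limit is the Fuchsian system in $z_1$ with residues $x_k$, and it gives the action of $\pi$. The second involves only the $\varepsilon s_{ij}$ and $y_{i3}$ with $i,j\ge2$, and it gives the action of $H^0_{n-1}$.

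Repeating the factorization shows that the Jucys--Murphy elements of $H^0_{n-1}$ are simultaneously conjugate to the exponentials of the operators $y_{i3}+\varepsilon\sum_{j>i}s_{ij}$, $i\geq 2$. For generic parameters their joint eigenvalues distinguish the standard tableaux, for the Ariki--Koike algebra and for its degenerate version alike. So the subspace of $M(\theta)$ on which $H^0_{n-1}$ acts by the character $T\mapsto t$, $U_3\mapsto u_{31}$ is isomorphic to $(\cM,\rho_\theta)$ as a $\pi$-module.

Finally, $c$ is the last Jucys--Murphy element of $H_n^0$. On this subspace, $e$ is therefore the spectral projection of $c$ for the eigenvalue $u_{31}t^{2(n-1)}$.
\endproof

\begin{lem}\label{lem:Aside}
For each large $r$ there is a set of integral points $\vartheta$, Zariski dense in $\cH_r\cap\{\kappa=-1\}$, with the following property. For generic $\hbar$, the $\pi$-module $W'$ is isomorphic to $(\cM,\rho_{\hbar\vartheta})$.
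\end{lem}
\proof
By (B), it suffices to identify the classical multiplicity space with $\cM$ in such a way that (E) holds.

Let $G=GL_N$ and $\Fl=\Fl_1\times\Fl_2\times\Fl_3$. For $k=1,2$, the variety $\Fl_k$ consists of the flags with steps of dimensions $jN/\ell_k$. The variety $\Fl_3$ consists of the flags $\cT\subset F^1\subset\dots\subset F^\ell=V$ with $\dim\cT=1$ and $\dim F^j=jn$. By the Borel--Weil theorem, $V_1\otimes V_2\otimes V_{\nu'}^*=H^0(\Fl,\cL)$ for a line bundle $\cL$, and the multiplicity space is $H^0(\Fl,V\otimes\cL)^G$. The condition on $|\nu|$ says that the centre of $G$ acts trivially on $\cL\otimes\cT$.

\emph{Step 1: an open subset of $\Fl$.} An effective divisor $D\in\Sym^n\PP^1=\PP^n$ gives the space $R_D=H^0(\cV\otimes\cO_D)$, of dimension $N$, with three flags. It contains the line $\cT$ spanned by $1\in H^0(\cO_D)=F^1$. By (C), the pairs $(R_D,\cT)$ are pairwise non-isomorphic and have only scalar automorphisms. So the $PGL_N$-bundle of their projective frames maps injectively to $\Fl$.

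Since the Tits form vanishes on $n\delta$, we have $\dim\Fl=N^2+n-1$, which is also the dimension of this bundle. Both varieties are smooth, so by Zariski's main theorem the bundle is an open subset $\cU\subset\Fl$.

\emph{Step 2: invariant sections over $\cU$.} The bundle $\cL\otimes\cT$ descends to some $\cO(r)$ on $\PP^n$, and we call $r$ the degree of $\cL$. Let $\sigma:\PP^1\times\PP^{n-1}\to\PP^n$ be the addition of divisors. The bundle $V\otimes\cT^{-1}$ descends to $\sigma_*(\cV\boxtimes\cO)$, whose fibre at $D$ is $R_D$. As $\sigma^*\cO(1)=\cO(1,1)$, we obtain
\[
H^0(\cU,V\otimes\cL)^G=H^0(\PP^1,\cV(r))\otimes H^0(\PP^{n-1},\cO(r))=\cM\ ,
\]
compatibly with the three flags.

\emph{Step 3: extension to $\Fl$.} Every degree occurs, as one sees by taking the closure in $\Fl$ of the preimage of a hyperplane of $\PP^n$. Let $Z_i$ be the divisorial components of $\Fl\setminus\cU$. Two $G$-equivariant bundles of the same degree differ by some $\cO(\sum k_iZ_i)$, since their quotient has a nowhere vanishing invariant section on $\cU$. Such a twist does not change the finite-dimensional space of Step 2. When all the $k_i$ are large, all its elements extend to $\Fl$. The bundle $\cL$ then has nonzero sections, so its weights are dominant. Powers of the determinant can also be moved freely among the three factors.

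We thus get a set of integral points, Zariski dense in the hyperplane of weights of degree $r$, at which the multiplicity space is $\cM$. We discard those at which two of the eigenvalues below coincide.

\emph{Step 4: property (E).} We have $x_k=\hbar\Omega_{0k}$ for $k=1,2$, and invariance gives $x_3=\hbar(\Omega_{03}+N)$. The observation made before Lemma \ref{lem:M} shows that these operators preserve the flags, with the scalars \eqref{eq:dict}. The only exception is $x_3$ on sections of $F^1\otimes\cL$. There it acts by $\hbar(-\nu_1-nm)=\theta_{31}+(n-1)\varepsilon$ on sections of $\cT\otimes\cL$, and by $\hbar(n-\nu_1)=\theta_{31}-\varepsilon$ on the complementary summand. It remains to show that the projection onto the first summand is $\Pi$.

Along a fibre $\PP(F^1)$, a section $s$ is an $F^1$-valued homogeneous polynomial of degree $nm+1$ in $v\in F^1$. The map $s\mapsto v\operatorname{div}(s)/(nm+n)$ is equivariant for the action of $G$ on $\Fl_3$, and it is the identity on sections of $\cT\otimes\cL$. It is therefore the required projection.

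Take $D=z_1+\dots+z_n$ with distinct points, so that $F^1=\bigoplus\CC e_i$ and $1=\sum e_i$. The torus $\operatorname{Aut}(R_D)=(\CC^*)^n$ scales $n$ summands, all of dimension vector $\delta$. Invariance under this torus forces
\[
s(v)=(v_1\cdots v_n)^m\sum_ig_i\,v_i\,e_i\ .
\]
Here $g_i$ is the value of $s\in Y_0\otimes\Sym^{n-1}Y_0$ with $z_i$ in the first place. Then $\operatorname{div}s=(m+1)(v_1\cdots v_n)^m\sum_i g_i$. So the projection replaces each $g_i$ by $\frac1n\sum_jg_j$, and it equals $\Pi$.

This proves (E). In particular our points lie in $\cH_r$, so the hyperplane of weights of degree $r$ is $\cH_r\cap\{\kappa=-1\}$.
\endproof

\section{The isomorphism}\label{sec:iso}

It remains to see that these representations are numerous enough, and to draw the conclusion.

Let $\fB$ act on $P\cM$ by $\langle w\rangle\mapsto P\rho_\theta(w)P$. A nonzero entire function of $\theta$ vanishes on only finitely many $\cH_r$, because their equations all divide its lowest Taylor term. So any given element of $\fB$ acts for all large $r$ and generic $\theta\in\cH_r$. Let $J\subset\fB$ be the ideal of the elements that act by zero for all large $r$ and generic $\theta\in\cH_r$.

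\begin{lem}\label{lem:ind}
The monomials $\mathsf m_\alpha$ are linearly independent modulo $J$.
\end{lem}
\proof
Choose an orbifold point $\theta^1$ with $B=\sum\beta_{kj}\theta^1_{kj}\ne0$. This is possible, since $\theta^1$ may be shifted by integer vectors in the kernel of $\kappa$. Let $\theta(s)$ be obtained from $\theta^1$ by adding $s$ to each $\theta_{3j}$, and put $\zeta=e^{\pi is}$. This line meets $\cH_r$ transversally at $s_r=-B/\dim Y$. Thus $\zeta$ takes infinitely many values at the intersection points.

Along the line, $H_n$ is the twisted group algebra of $\Gamma\wr\fS_n$ \cite{EOR,EGO}. It is the crossed product with $\mu_\ell\wr\fS_n$ of the $n$-th tensor power of a quantum torus with parameter $\zeta^{\pm2\ell}$. Over $\CC(\zeta)$ the quantum torus is simple and the group acts by outer automorphisms. Hence the crossed product is simple \cite{Mg}, and so is its spherical subalgebra $S$.

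At $\zeta=1$, the element $\langle w_v\rangle_H$ is a nonzero multiple of the power sum of exponent $v$ in $\CC[\Lambda^n]^{\mu_\ell\wr\fS_n}$. Products of at most $n$ power sums are linearly independent, being triangular with respect to the orbit sums. So the $\mathsf m_\alpha$ are linearly independent in $S$.

Suppose now that $x=\sum c_\alpha\mathsf m_\alpha\in J$, where the $c_\alpha$ are Laurent polynomials, not all zero. Let $k$ be their least order of vanishing along the line. Choose a direction $\xi$ such that
\[
c_\alpha(\theta(s)+h\xi)=h^k\bar c_\alpha(\zeta)+O(h^{k+1})\ ,
\]
with the Laurent polynomials $\bar c_\alpha$ not all zero. Then $\bar x=\sum\bar c_\alpha\mathsf m_\alpha$ is a nonzero element of $S$.

The idempotent $e$ is regular near the line. Its rank on $M(\theta)$ is constant on the connected open subset of $\cH_r$ where it is regular, so this rank is nonzero. By Lemma \ref{lem:Hside} and continuity, $x$ vanishes on $eM(\theta)$ for $\theta\in\cH_r$ near $\theta(s_r)$. Take $\theta=\theta(s)+h\xi$, with $s=s_r+O(h)$ chosen so that $\theta\in\cH_r$. Dividing by $h^k$ and letting $h\to0$, we find that $\bar x$ vanishes on $eM(\theta(s_r))$ for all large $r$.

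But $S$ is simple, so $e=\sum_i a_i\bar xb_i$ for some $a_i,b_i\in S$. This identity specializes at all but finitely many values of $\zeta$, which is a contradiction.
\endproof

\begin{thm}\label{thm:main}
For each of the diagrams $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$ and for every $n\ge1$, there is a unique isomorphism of $\KK$-algebras
\[
\cA_n\ \longrightarrow\ eH_ne\ ,\qquad \frac{\tr_q\big(p(ab)\,w\big)}{\tr_q\big(p(ab)\big)}\ \longmapsto\ e\,w\,e\qquad(w\in\pi)\ .
\]
The monomials \eqref{eq:mon} form a basis of each of the two algebras.
\end{thm}
\proof
Let $\phi_\cA:\fB\to\cA_n$ and $\phi_H:\fB\to eH_ne$ be the homomorphisms defined by \eqref{eq:wA} and \eqref{eq:wH}. A relation in $H_n$ involves only finitely many denominators, so Lemma \ref{lem:Hside} gives $\ker\phi_H\subset J$.

Let $x\in\ker\phi_\cA$. It acts by zero on $W$ at almost all integral points. For large $r$, the hyperplane $\cH_r\cap\{\kappa=-1\}$ is none of the excluded ones. By Lemmas \ref{lem:PwP} and \ref{lem:Aside}, $x$ acts by zero on $P\cM$ at $\theta=\hbar\vartheta$, for generic $\hbar$ and for $\vartheta$ in a Zariski dense subset of this hyperplane.

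The projection $P$ is a polynomial in $\rho_\theta(c)$ over $\KK$. After clearing denominators, the action of $x$ is therefore an entire operator-valued function on $\cH_r$. Each homogeneous term of its Taylor series vanishes at all these $\vartheta$, so the function is zero. Thus $\ker\phi_\cA\subset J$.

By Lemma \ref{lem:ind}, the images of the $\mathsf m_\alpha$ are linearly independent in both algebras. Those with $|\alpha|<R$ are $d(R)$ in number. By Propositions \ref{prop:A} and \ref{prop:H}, they form bases of $\KK F_R$ and of $\KK\,eG_Re$. So $\phi_\cA$ and $\phi_H$ are onto, and each kernel is a complement in $\fB$ to the span of the $\mathsf m_\alpha$. The ideal $J$ contains both kernels and meets this span trivially. Hence $\ker\phi_\cA=J=\ker\phi_H$.
\endproof

The following remarks relate the theorem and its proof to earlier work.

\begin{rem}
For $\widetilde E_6$ and $n=1$, the ideals $I_k$ are generated by central elements \cite{JL}. The theorem then says that the centralizer of $U_q(\gl_3)$ in $\fA$ becomes the spherical DAHA of type $\widetilde E_6$ once the Casimir elements of the two factors and of their product are given generic values. This is a quantum counterpart of the algebra with $E_6$ symmetry found in \cite{CPV} for $U(\mathfrak{sl}_3)$.
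\end{rem}

\begin{rem}
The strands of a link in $\cA_n$ cross with the Hecke parameter $q$, and those of a braid in $H_n$ with the independent parameter $t$. This is why the isomorphism cannot be read off from diagrams. In our proof the two parameters belong to two different Lie algebras, $\gl_N$ and $\gl(Y)$, and the passage between them is the rigidity statement (D).
\end{rem}

\begin{rem}
Several ingredients are borrowed. The connection \eqref{eq:KZ}, and the idea of restricting to the invariants of $H^0_{n-1}$, come from \cite{EGO}. The construction in Lemma \ref{lem:M} is an instance of Montarani's functor \cite{Mo}. The use of the symmetric power of degree $nm$ goes back to \cite{EK}. Step 2 of Proposition \ref{prop:A} is an analogue of the vanishing lemma for almost commuting matrices used in \cite{GG}, and spanning arguments by length appear in \cite{ER}.
\end{rem}

\section{Conclusion and perspective}

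We have identified the spherical generalized DAHAs of types $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$, in all ranks, with quantum Hamiltonian reductions built from $U_q(\gl_N)$. Conjugation by the $R$-matrix turns loops into centralizing elements, and the isomorphism sends each of them to the same loop in the DAHA. As a by-product, the reductions acquire an explicit basis.

Two limitations should be stated. First, the parameters are generic: the proof does not determine the special values, such as roots of unity, at which the isomorphism survives. Second, we have quantized the character variety by means of conjugacy classes, whereas \cite{Jo} uses $q$-difference operators attached to the edges of the quiver. The two models should agree after reduction along the legs, but we have not proved this. It would also be interesting to have closed formulas for the operators $P\rho_\theta(w)P$ on the symmetric polynomials $\Sym^nY_0$, since they would play in type $E$ the role of the Koornwinder operators.

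\end{document}
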